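\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Tiling and Fourier bases for fractal measures]{A Cantor measure that tiles the line and has no Fourier basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two probability measures $\mu$ and $\nu$ on $\br$ whose convolution is Lebesgue measure on a compact fundamental domain of $\bz$, while $L^2(\mu)$ has no orthogonal basis of exponentials. The measure $\mu$ is singular and continuous. It tiles in a strong sense: modulo $1$, almost every number is in exactly one way the sum of a point from each of the two supports. So the implication from tiling to spectrality, recently established for bounded subsets of the line, fails for measures. This disproves the corresponding half of the generalized Fuglede conjecture of Gabardo and Lai.

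Self-similarity restores the implication. We prove that a Hutchinson measure with an integer scale and integer digits has a Fourier basis whenever it tiles the line.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intr}

If the binary digits of a random number are divided into two infinite groups, Lebesgue measure splits as the convolution of two Cantor measures. Translates of either one fill the line without overlap, and each has an orthonormal basis (ONB) of complex exponentials. The first singular continuous measure with such a basis, found by Jorgensen and Pedersen \cite{JP98}, is of this kind. We ask whether the geometric property, tiling, forces the analytic one.

Measures with an ONB of exponentials are called spectral. The standard fractal examples come from iterating a complex Hadamard matrix, see \cite{JP98,St00,LW02,DHL13,DHL19,AL23}. Our starting point is the paper \cite{DJ12} of Dutkay and Jorgensen. There a Hadamard matrix produces a dual pair of fractal measures with infinite orthogonal families, and transfer operators decide whether these families are complete.

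The question goes back to Fuglede \cite{Fu74}, who conjectured that a set in $\br^d$ is spectral exactly when it tiles by translations. Tao \cite{Tao04} found a spectral set that does not tile. Tiles without spectra exist for $d\geq3$ \cite{KM06,FMM06} and, by a recent preprint \cite{Zh26}, for $d=2$. The line is different. Prajapati \cite{Pr26} has proved the conjecture of Coven and Meyerowitz \cite{CM99}, and with \cite{LW96a,La02,DL14a} this shows that every bounded tile of $\br$ is spectral.

Gabardo and Lai \cite{GL14} proposed a version that includes fractals. They conjectured that a compactly supported probability measure $\mu$ on $\br$ is spectral if and only if, for some probability measure $\nu$, the convolution $\mu*\nu$ is normalized Lebesgue measure on a fundamental domain $Q$ of a lattice. They proved that $\mu$ and $\nu$ are spectral when $Q$ is an interval.

In this paper we settle the implication from tiling to spectrality in their conjecture. It is false, even when $Q$ is compact and almost every point of $Q$ has just one decomposition over the two supports (Theorem \ref{thmain}). In our example, every orthogonal family containing the constant function captures less than a prescribed fraction $\varepsilon$ of the energy of $e^{\pi ix}$. On the other hand, the implication is true for all self-similar measures with an integer scale and integer digits (Theorem \ref{thself}). Earlier positive results for such measures, as in \cite{LW02,AL23}, assume a Hadamard matrix or a product form for the digits. We do not treat the converse implication.

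Here is the plan. Section \ref{pair} contains the definitions, and explains that a counterexample requires a tiling whose diffraction is not an average of orthogonal sets. In section \ref{diff} we find such a tiling in a finite cyclic group. It combines two known devices. One is the shifting of three skew columns in a cube tiling, used by Szab\'o \cite{Sz85}; in Boolean form it is the non-causal process of Ara\'ujo, Feix, Baumeler and Wolf, see \cite{BW16}. The other is the parity paradox of Greenberger, Horne and Zeilinger, in the form given by Mermin \cite{Me90}.

In section \ref{shif} we turn this finite example into an exponential gap between two rates. One is the rate at which digits can be recovered from a sum, and the other is the rate at which an orthogonal family gains energy. In section \ref{cant} we build an infinite convolution for which the first rate has a divergent sum and the second has a small sum. Section \ref{self}, on self-similar measures, is independent of sections \ref{diff}--\ref{cant}.

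\section{Pairs of complementary measures}\label{pair}

A Cantor set of length zero can fill the line only with uncountably many translates. The set of translations must therefore be replaced by a second measure. We make this precise after fixing the notation, which follows \cite{DJ12}.

\begin{definition}
Write $e(x)=e^{2\pi ix}$ and $e_t(x)=e(tx)$. For a compactly supported probability measure $\mu$ and a finite set $B\subset\br$, set
$$\widehat\mu(t)=\int e_t\,d\mu,\qquad \delta_B=\frac1{\#B}\sum_{b\in B}\delta_b,\qquad \chi_B=\widehat\delta_B.$$
A set $\Lambda\subset\br$ is {\it orthogonal} in $L^2(\mu)$ if $\widehat\mu(\lambda-\lambda')=0$ for distinct $\lambda,\lambda'\in\Lambda$. It is a {\it spectrum} if $\{e_\lambda:\lambda\in\Lambda\}$ is an ONB. Its {\it spectral function} is
$$\sigma_\Lambda(t)=\sum_{\lambda\in\Lambda}|\widehat\mu(t+\lambda)|^2.$$
\end{definition}

\begin{lemma}[\cite{JP98}]\label{lemjp}
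If $\Lambda$ is orthogonal in $L^2(\mu)$, then $\sigma_\Lambda\leq1$, and $\Lambda$ is a spectrum iff $\sigma_\Lambda\equiv1$.
\end{lemma}

\begin{definition}\label{deftile}
A compactly supported probability measure $\mu$ {\it tiles} $\br$ if there are a positive Radon measure $\nu$ and a Borel map $\pi:\br\to\br$ such that $\mu*\nu$ is Lebesgue measure and
$$\pi(x+y)=x\quad\text{for $\mu\times\nu$-almost every }(x,y).$$
\end{definition}

\begin{example}
Normalized Lebesgue measure on a bounded translational tile satisfies the definition. So does the Cantor measure with scale $4$ and digits $\{0,2\}$. For $\nu$ one takes the sum of the integer translates of the Cantor measure with scale $4$ and digits $\{0,1\}$.
\end{example}

\begin{definition}
Let $A,B\subset\bz$ be finite. We write $A\oplus B=\bz_N$ if addition is a bijection from $A\times B$ onto $\bz_N=\bz/N\bz$. A set $\Theta\subset\br$ is {\it $A$-orthogonal} if the difference of any two distinct points of $\Theta$ is a rational zero of $\chi_A$. A set $L\subset\bz_N$ is $A$-orthogonal if $L/N$ is. If also $\#L=\#A$, then $(N,A,L)$ is a {\it Hadamard triple}.
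\end{definition}

By Bessel's inequality in $L^2(\delta_A)$,
\begin{equation}\label{eqbessel}
\sum_{\theta\in\Theta}|\chi_A(\theta)|^2\leq1\quad\text{for every $A$-orthogonal }\Theta.
\end{equation}

\begin{remark}\label{remav}
Let $\mu,\nu$ be compactly supported probability measures, and suppose that addition modulo $1$ is an isomorphism from $\mu\times\nu$ to Lebesgue measure on $\br/\bz$. Then the functions $e_n(x+y)$, $n\in\bz$, form an ONB of $L^2(\mu\times\nu)$, so
$$\sum_{n\in\bz}|\widehat\nu(n)|^2\,|\widehat\mu(t+n)|^2=1.$$
We call $n\mapsto|\widehat\nu(n)|^2$ the {\it diffraction} of the tiling. Suppose there is a random set $\Lambda\subset\bz$, orthogonal in $L^2(\mu)$, which contains each $n$ with probability $|\widehat\nu(n)|^2$. Then $\sigma_\Lambda(t)\leq 1$ has mean $1$. Almost surely $\sigma_\Lambda=1$ on $\bq$, hence everywhere by continuity, and $\mu$ is spectral.
\end{remark}

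\section{Diffraction of finite tilings}\label{diff}

Remark \ref{remav} leads to a problem about finite cyclic groups.

\medskip
{\bf Question.} If $A\oplus B=\bz_N$, is $l\mapsto|\chi_B(l/N)|^2$ a convex combination of indicator functions of $A$-orthogonal sets?
\medskip

Theorem \ref{thfin} shows that it need not be. We first find the obstruction in a model over $\bz_2$, and then approximate the model in a cyclic group.

\begin{setting}
In this section the indices $i,j,k$ are read modulo $3$, and $\one_1,\one_2,\one_3$ are the unit vectors of $\bz_2^3$. For $y,u,v,s,\xi\in\bz_2^3$ put
$$\omega_i(y)=(1+y_{i+1})y_{i+2},\qquad F(v)=v_1v_2+v_2v_3+v_3v_1,$$
\begin{equation}\label{eqpsi}
\psi_{s,\xi}(y,u,v)=(-1)^{\sum_i\xi_i\omega_i(y)+F(v)+\sum_is_iu_iv_i}.
\end{equation}
For a function $\psi$ of $(y,u,v)$, let $\widehat\psi(\eta,\alpha,\beta)$ be the mean of $\psi\cdot(-1)^{\eta\cdot y+\alpha\cdot u+\beta\cdot v}$.
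\end{setting}

\begin{lemma}\label{lemom}
If $y\neq y'$, then $y_i\neq y_i'$ and $\omega_i(y)=\omega_i(y')$ for some $i$.
\end{lemma}

\begin{proof}
If $y,y'$ differ only at $i$, note that $\omega_i$ does not involve $y_i$. If they differ exactly at $i$ and $i+1$, note that $\omega_i=0$ when $y_{i+2}=0$, and $\omega_{i+1}=0$ when $y_{i+2}=1$. This also shows that $\omega(y)$ has at most one non-zero coordinate. So $\omega(y)$ and $\omega(y')$ share a zero coordinate, which settles the last case.
\end{proof}

\begin{definition}
A {\it record} is a point $(s,\xi,\eta,\alpha,\beta)\in(\bz_2^3)^5$. Its {\it weight} is $W=|\widehat\psi_{s,\xi}(\eta,\alpha,\beta)|^2$. Two records, the second written with primes, are {\it compatible} if there is an index $i$, called a {\it witness}, such that $\eta_i=\eta_i'$ and one of the following holds:
\begin{enumerate}
\item $s_i\neq s_i'$;
\item $(\alpha_i,\beta_i)=(\alpha_i',\beta_i')$ and $\xi_i\neq\xi_i'$.
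\end{enumerate}
\end{definition}

\begin{lemma}\label{lemmodel}
The function $W$ is not a convex combination of indicator functions of sets of pairwise compatible records.
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. Every record of positive weight satisfies
\begin{gather}
\xi=\one_i\ \Rightarrow\ \eta_i=0,\qquad \xi=\one_i+\one_j\ \Rightarrow\ \eta_i+\eta_j=1,\label{eqr1}\\
s=0\ \Rightarrow\ \beta_1+\beta_2+\beta_3=1,\qquad s=\one_j+\one_k\ \Rightarrow\ \beta_i+\alpha_j+\alpha_k=0.\label{eqr2}
\end{gather}
Indeed, in the four cases add $1$ to the variables $\{y_i\}$, $\{y_i,y_j\}$, $\{v_1,v_2,v_3\}$, $\{v_i,u_j,u_k\}$ respectively. The exponent in \eqref{eqpsi} changes by the constants $0,1,1,0$. For the second case, use $\omega_i+\omega_{i+1}=y_i+y_{i+2}(1+y_i+y_{i+1})$.

Next, $\sum_i\omega_i(y)=0$ only for the two constant vectors $y$, so $(-1)^{\sum_i\omega_i}$ has mean $-1/2$. Hence some record with $s=0$, $\xi=(1,1,1)$ and $\eta=0$ has positive weight.

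Suppose $W$ is a convex combination as in the statement, with positive coefficients. Let $\mathcal R$ be one of the sets containing this record. For each $(s,\xi)$ the weights add up to $1$, by Parseval's identity, and compatible records never have the same $(s,\xi)$. So $\mathcal R$ has exactly one record for each $(s,\xi)$, and all its records have positive weight. We regard $\eta,\alpha,\beta$ as functions of $(s,\xi)$.

{\it Step 1.} If two arguments differ only in $(s_i,\xi_i)$, the witness must be $i$. So $\eta_i$ does not depend on $(s_i,\xi_i)$. Write $i\to j$ at $s$ if $\eta_j(s,\one_i)=1$. By \eqref{eqr1},
$$\eta_j(s,\one_i)=\eta_j(s,\one_i+\one_j)=1+\eta_i(s,\one_i+\one_j)=1+\eta_i(s,\one_j).$$
Thus exactly one of $i\to j$ and $j\to i$ holds, and which one depends only on $s_k$.

{\it Step 2.} At $s=0$ the arrows form a cycle. Otherwise $i\to j$ and $i\to k$ for some $i$. A witness for the arguments $(0,\one_i)$ and $(0,(1,1,1))$ must be $j$ or $k$. But $\eta_j=\eta_k=1$ at the first argument, and $\eta=0$ at the second.

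{\it Step 3.} The arrows form the same cycle at every $s$. Suppose $i\to j\to k\to i$ at $s$, and let $s'$ differ from $s$ only at $k$. Only the arrow between $i$ and $j$ can change. If it does, then $\eta(s,\one_i)=\one_j$ and $\eta(s',\one_j)=\one_i+\one_k$. These vectors differ in every coordinate, so there is no witness.

{\it Step 4.} Fix $i$, and let $i\to j\to k\to i$. The vectors $\eta(s,\one_i)=\one_j$ and $\eta(s',\one_j)=\one_k$ agree only at $i$. Therefore
$$(\alpha_i,\beta_i)(s,\one_i)=(\alpha_i,\beta_i)(s',\one_j)\quad\text{whenever }s_i=s_i',$$
and the left side depends only on $s_i$. The witness for $(s,0)$ and $(s,\one_i)$ must also be $i$. So $(\alpha_i,\beta_i)(s,0)=(\alpha_i,\beta_i)(s,\one_i)$ depends only on $s_i$.

{\it Step 5.} Let $\alpha_i^*$ be the value of $\alpha_i(s,0)$ when $s_i=1$, and $\beta_i^*$ the value of $\beta_i(s,0)$ when $s_i=0$. By \eqref{eqr2}, $\sum_i\beta_i^*=1$, and $\beta_i^*+\alpha_j^*+\alpha_k^*=0$ for each $i$. Adding the last three equations gives $\sum_i\beta_i^*=0$, a contradiction.
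\end{proof}

The last step is the parity argument of \cite{Me90}. The purpose of $\omega$ is to force the locality which that argument needs.

\begin{theorem}\label{thfin}
There is a factorization $A\oplus B=\bz_N$, with $A$ belonging to a Hadamard triple $(N,A,L)$, such that $w(l)=|\chi_B(l/N)|^2$ is not a convex combination of indicator functions of $A$-orthogonal subsets of $\bz_N$.
\end{theorem}

\begin{proof}
Let $P$ be a large odd integer, and $P_i=P+2i$ for $i=1,2,3$. These numbers are odd and pairwise coprime, so $G=\bz_2\times\prod_i\bz_{P_i^5}$ is cyclic. We work in $G$ and its character group. Elements of $\bz_{P_i^5}$ are written in base $P_i$, with digits in positions $0,\dots,4$.

{\it The factorization.} Let
$$A=\bz_2\times\prod_iA_i,\qquad A_i=\{a+a'P_i^3: 0\leq a,a'<P_i\}.$$
Let $B$ consist of the points
$$\Big(F(\bar v),\ \big(\omega_i(\bar y)+v_iP_i+u_iP_i^2+\bar u_i\bar v_iP_i^3+y_iP_i^4\big)_{i=1}^3\Big),\qquad 0\leq y_i,u_i,v_i<P_i.$$
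Here a bar denotes parity, and the digits in positions $0$ and $3$ are taken in $\{0,1\}$.

Take two distinct points of $B$. If $y\neq y'$, choose $i$ with $y_i\neq y_i'$ and $\omega_i(\bar y)=\omega_i(\bar y')$. This is possible by Lemma \ref{lemom}, or trivially if $\bar y=\bar y'$. If $y=y'$, choose $i$ with $(u_i,v_i)\neq(u_i',v_i')$. In either case the $i$-th coordinate of the difference has its lowest non-zero digit in position $1$, $2$ or $4$. For a non-zero element of $A_i-A_i$ that position is $0$ or $3$. So $(A-A)\cap(B-B)=\{0\}$. Since $\#A\,\#B=\#G$, we get $A\oplus B=G$.

{\it Orthogonal sets.} The characters of $G$ are $g\mapsto(-1)^{\lambda_0g_0}\prod_ie(\lambda_ig_i/P_i^5)$. Summing two geometric series shows that $e(\lambda_ig_i/P_i^5)$ has mean zero on $A_i$ iff the lowest non-zero digit of $\lambda_i$ is in position $1$ or $4$. In particular, the characters whose digits in positions $0,2,3$ all vanish form an $A$-orthogonal set of size $\#A$.

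Let $\lambda_{im}$ be the digits of $\lambda_i$, and let $\theta_{im}$ be the fractional part of $\lambda_i/P_i^{m+1}$. Thus $\theta_{im}=(\lambda_{im}+\theta_{i,m-1})/P_i$, with $\theta_{i,-1}=0$. For $s,\xi\in\{0,1\}^3$ let $\Omega(s,\xi)$ be the set of characters with
$$\lambda_0=1,\qquad\lambda_{i1}=s_i(P_i-1)/2,\qquad\lambda_{i4}=\xi_i(P_i-1)/2.$$
To $\lambda\in\Omega(s,\xi)$ we attach the record $(s,\xi,\eta,\alpha,\beta)$, where $\eta_i,\alpha_i,\beta_i$ are the values of the indicator function of $[\frac14,\frac34)$ at $\theta_{i0},\theta_{i2},\theta_{i3}$.

If two such characters are $A$-orthogonal, then for some $i$ their digits first differ in position $1$ or $4$. This $i$ is a witness for their records. Hence the records attached to an $A$-orthogonal set are distinct and pairwise compatible.

{\it The weights.} On $B$, a character $\lambda\in\Omega(s,\xi)$ has the form
$$\psi_\lambda(\bar y,\bar u,\bar v)\prod_ie(\theta_{i0}y_i+\theta_{i2}u_i+\theta_{i3}v_i),$$
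where
$$\psi_\lambda=(-1)^{F(\bar v)}\prod_ie\big(\theta_{i4}\omega_i(\bar y)+\theta_{i1}\bar u_i\bar v_i\big)=\psi_{s,\xi}+O(1/P).$$
Expand $\psi_\lambda$ in characters $\kappa=(\eta,\alpha,\beta)$ of $\bz_2^9$. The mean of $\lambda$ on $B$ is then $\sum_\kappa\widehat\psi_\lambda(\kappa)E_\kappa(\lambda)$, where, with $I_i=\{0,\dots,P_i-1\}$,
$$E_\kappa(\lambda)=\prod_i\chi_{I_i}\big(\theta_{i0}+\tfrac{\eta_i}2\big)\,\chi_{I_i}\big(\theta_{i2}+\tfrac{\alpha_i}2\big)\,\chi_{I_i}\big(\theta_{i3}+\tfrac{\beta_i}2\big).$$
For every real $x$ we have $\sum_{d\in I_i}|\chi_{I_i}((x+d)/P_i)|^2=1$. The terms whose argument is at distance at least $1/4$ from $\bz$ contribute at most $2/P_i$. Sum over $\lambda_{i3}$, then $\lambda_{i2}$, then $\lambda_{i0}$. We find that $E_\kappa$ is a unit vector in $\ell^2(\Omega(s,\xi))$, and that all but $18/P$ of its squared norm lies on characters with record $(s,\xi,\kappa)$.

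Let $W_P$ assign to each record the sum of $w$ over the characters with that record. Since there are only $2^9$ values of $\kappa$, these estimates give $W_P\to W$ as $P\to\infty$. If $w$ is a convex combination as in the theorem, then $W_P$ lies in the convex hull considered in Lemma \ref{lemmodel}. That hull is closed, is independent of $P$, and does not contain $W$. So every large odd $P$ gives an example.
\end{proof}

\section{Tilings with random shifts}\label{shif}

We now test Theorem \ref{thfin} against the Fourier transform of a random shift. This gives two numbers. The first measures how often a random shift leaves the $A$-digit of a point unchanged. The second measures how well an orthogonal set can concentrate on frequencies that are insensitive to the shift.

\begin{definition}
A {\it block} $(R,A,B,\rho)$ consists of finite sets $A,B$ of non-negative integers with $A\oplus B=\bz_R$, and a finitely supported probability measure $\rho$ on the non-negative integers. We require that all rational zeros of $\chi_A$ lie in $R^{-1}\bz$. Set
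$$q=\operatorname{Prob}(b+r-r'\in B),\qquad c=\frac1{\#A}\sup_\Theta\sum_{\theta\in\Theta}|\widehat\rho(\theta)|^2.$$
Here $b,r,r'$ are independent with laws $\delta_B,\rho,\rho$, and $\Theta$ runs over the $A$-orthogonal subsets of $\br$.
\end{definition}

\begin{proposition}\label{prgap}
There is a block with $c<q$, in which $A$ belongs to a Hadamard triple $(R,A,L)$.
\end{proposition}

\begin{proof}
Take $A,B\subset\{0,\dots,N-1\}$ and $w$ from Theorem \ref{thfin}. By separation, there is a real function $g$ on $\bz_N$ with
\begin{equation}\label{eqsep}
\sum_lw(l)g(l)>\gamma:=\max_L\sum_{l\in L}g(l),
\end{equation}
the maximum being over $A$-orthogonal sets. This family is closed under taking subsets and under negation, and $w$ is even. So we may replace $g$ by its positive part and then symmetrize it.

Since $w(0)=1$, increasing $g(0)$ preserves \eqref{eqsep}. Multiply $g$ by a small constant and then raise $g(0)$ to $1$. Now $\rho_0(j)=\frac1N\sum_l\sqrt{g(l)}\,e(-jl/N)$ is a probability measure on $\{0,\dots,N-1\}$, and $|\widehat\rho_0(l/N)|^2=g(l)$.

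Choose a multiple $N_0$ of $N$ such that all rational zeros of $\chi_A$ lie in $N_0^{-1}\bz$. For $K\geq1$ and a multiple $R$ of $N_0$, put
$$\rho=\rho_0*\delta_{N\{0,\dots,K-1\}},\qquad B'=(B+N\bz)\cap[0,R).$$
Then $(R,A,B',\rho)$ is a block, and its number $c$ does not depend on $R$.

An $A$-orthogonal set $\Theta$ has at most $\#A$ points, all in one coset of $N_0^{-1}\bz$. Let $0<\delta<1/(2N_0)$. The points of $\Theta$ within $\delta$ of $N^{-1}\bz$ have the form $x+l/N$ with a common $|x|\leq\delta$, and these $l$ form an $A$-orthogonal subset of $\bz_N$. They contribute at most $\gamma+O(\delta)$ to $\sum|\widehat\rho(\theta)|^2$, uniformly in $K$. At the other points $|\widehat\rho(\theta)|\leq1/(K\sin\pi N\delta)$. Hence $\limsup_{K\to\infty}c\leq\gamma/\#A$.

For fixed $K$ and $R\to\infty$, Parseval's identity in $\bz_N$ gives
$$q\ \longrightarrow\ \operatorname{Prob}(b+r-r'\in B+N\bz)=\frac1{\#A}\sum_lw(l)g(l).$$
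By \eqref{eqsep}, it suffices to take first $K$ and then $R$ large.
\end{proof}

\begin{lemma}\label{lempow}
Given a block, let $A^{(n)}=\sum_{j<n}R^jA$ and $B^{(n)}=\sum_{j<n}R^jB$. Let $\rho^{(n)}$ be the law of $\sum_{j<n}R^jr_j$, where $r_0,\dots,r_{n-1}$ are independent with law $\rho$. Then $(R^n,A^{(n)},B^{(n)},\rho^{(n)})$ is a block, and its two numbers satisfy $q_n\geq q^n$ and $c_n\leq c^n$.
\end{lemma}

\begin{proof}
The factorization and the bound on $q_n$ follow digit by digit. We have
$$\chi_{A^{(n)}}(\theta)=\chi_{A^{(n-1)}}(\theta)\,\chi_A(R^{n-1}\theta),$$
and likewise for $\widehat\rho^{(n)}$. So the rational zeros of $\chi_{A^{(n)}}$ lie in $R^{-n}\bz$.

Split an $A^{(n)}$-orthogonal set into classes according to $R^{n-1}\theta$ modulo $1$. Within a class the second factor equals $1$ on differences, so each class is $A^{(n-1)}$-orthogonal. A difference between two classes is not in $R^{1-n}\bz$, so it is a zero of the second factor. Hence the values $R^{n-1}\theta$, one for each class, form an $A$-orthogonal set. This gives $c_n\leq c\,c_{n-1}$.
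\end{proof}

\section{A Cantor measure without Fourier basis}\label{cant}

We place the blocks of Lemma \ref{lempow} at widely separated scales, and let the digit at each scale shift the digit at the previous one. The $n$-th block is repeated often enough for the digits to be recovered from a sum. It is not repeated often enough for an orthogonal family to become complete.

\begin{theorem}\label{thmain}
For every $0<\varepsilon<1$ there are Hadamard triples $(N_k,D_k,L_k)$ and finite sets $C_k\subset\bz$ such that, with $M_k=N_1\cdots N_k$, the measures
\begin{equation}\label{eqmunu}
\mu=\delta_{D_1/M_1}*\delta_{D_2/M_2}*\cdots,\qquad\nu=\delta_{C_1/M_1}*\delta_{C_2/M_2}*\cdots
\end{equation}
have compact supports $X$ and $Y$, and the following hold.
\begin{enumerate}
\item Almost every real number has exactly one representation $x+y+m$ with $x\in X$, $y\in Y$, $m\in\bz$. The measure $\mu*\nu$ is Lebesgue measure on the compact set $Q=X+Y$, which tiles $\br$ by $\bz$. In particular $\mu$ tiles $\br$.
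\item The set $X$ has Lebesgue measure zero, and $\mu$ has no atoms.
\item If $\Lambda\subset\br$ is orthogonal in $L^2(\mu)$ and $0\in\Lambda$, then $\sigma_\Lambda(1/2)\leq\varepsilon$. In particular $\mu$ is not spectral.
\end{enumerate}
\end{theorem}

The proof needs some notation and two lemmas.

\begin{setting}
Fix a block from Proposition \ref{prgap}. Note that $1/\#A\leq c<q\leq1$. Put $m_n=\lceil n^2q^{-n}\rceil$, and take $n_0\geq2$ so large that
\begin{equation}\label{eqsmall}
\sum_{n\geq n_0}16\,n^2(2m_n+1)\,c^n<\varepsilon.
\end{equation}
Let $n_1\leq n_2\leq\cdots$ take each value $n\geq n_0$ exactly $2m_n+1$ times, and no other values. Let $(R_k,A_k,B_k,\rho_k)$ be the block of Lemma \ref{lempow} with $n=n_k$. From now on $\rho_0$ denotes $\delta_{\{0,1\}}$.

Define $\pi_k:\bz_{R_k}\to A_k$ by $\pi_k(a+b)=a$ for $a\in A_k$, $b\in B_k$. Given functions $h_k:A_k\to\{0,1,2,\dots\}$, put
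$$T_k(\theta,x)=\frac1{\#A_k}\sum_{a\in A_k}e\big(a\theta+h_k(a)x\big).$$
\end{setting}

\begin{lemma}\label{lemzero}
Let $a^*=\min A_k$, and fix the values of $h_k$ at the other points. For all but finitely many values of $h_k(a^*)$, the function $T_k$ has finitely many zeros in $(\br/\bz)^2$.
\end{lemma}

\begin{proof}
Let $p(u,v)=\sum_{a\neq a^*}u^av^{h_k(a)}$ and $p_H=p+u^{a^*}v^H$. At a zero of $p_H$ on the torus we have $|p|=1$, so the Laurent polynomial $E=p(u,v)p(u^{-1},v^{-1})-1$ vanishes there. Its constant term is $\#A_k-2>0$, so $E\neq0$. If $p_H$ has infinitely many zeros on the torus, it shares an irreducible factor with $E$, by B\'ezout's theorem.

An irreducible common factor of $p_H$ and $p_{H'}$, with $H\neq H'$, divides $v^H-v^{H'}$. So it has the form $v-\zeta$ with $\zeta\neq0$. This is impossible, because $p_H(u,\zeta)$ is not identically zero. Thus each irreducible factor of $E$ excludes at most one $H$.
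\end{proof}

\begin{lemma}\label{lemh}
If $n_0$ is large enough, the functions $h_k$ can be chosen with the following properties.
\begin{enumerate}
\item Each $T_k$ has finitely many zeros in $(\br/\bz)^2$.
\item $|T_k(\theta,x)-\chi_{A_k}(\theta)\widehat\rho_{k-1}(x)|\leq2n_k(\#A_k)^{-1/2}$ for all $k,\theta,x$.
\item For almost every $(z_k)\in\prod_k\bz_{R_k}$, any two sequences $(a_k)\in\prod_kA_k$ which satisfy
\begin{equation}\label{eqrec}
a_k=\pi_k\big(z_k-h_{k+1}(a_{k+1})\big)\quad\text{for all large }k
\end{equation}
agree for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the values $h_k(a)$ independently, with law $\rho_{k-1}$. Then $T_k(\theta,x)$ has mean $\chi_{A_k}(\theta)\widehat\rho_{k-1}(x)$. Write $n=n_k$. At a fixed point, Hoeffding's inequality shows that the deviation from the mean exceeds $\frac n2(\#A_k)^{-1/2}$ with probability at most $4e^{-n^2/16}$.

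The Lipschitz constant of the deviation, the number $\#A_k$, and the number of $k$ with $n_k=n$ all grow at most exponentially in $n$. So we may pass to a grid with exponentially many points and use the union bound. For large $n_0$, with probability at least $1/2$, the deviation is at most $n_k(\#A_k)^{-1/2}$ for all $k,\theta,x$.

Now replace $h_k(\min A_k)$ by the least value allowed by Lemma \ref{lemzero}. This changes $T_k$ by at most $2/\#A_k$. So (i) holds, and (ii) holds with probability at least $1/2$. The functions $h_k$ remain independent. It suffices to show that (iii) holds almost surely.

Let the $z_k$ be uniform, and independent of each other and of the $h_k$. The maps
$$f_k:A_{k+1}\to A_k,\qquad f_k(a)=\pi_k(z_k-h_{k+1}(a)),$$
are independent, and each $f_k(a)$ is uniform on $A_k$.

Suppose $a,a'\in A_{k+1}$ are distinct, and different from $\min A_{k+1}$. Then $r=h_{k+1}(a)$ and $r'=h_{k+1}(a')$ are independent with law $\rho_k$. Write $z_k-r=f_k(a)+b$ in $\bz_{R_k}$, with $b\in B_k$. Then $b$ is uniform on $B_k$ and independent of $(r,r')$. If $b+r-r'\in B_k$, then $f_k(a')=f_k(a)$. So this equality has probability at least $q^{n_k}$.

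For any two points of $A_{k+2}$, their images under $f_{k+1}$ both avoid $\min A_{k+1}$ with probability at least $1-2/\#A_{k+1}\geq1/2$. Hence $f_k\circ f_{k+1}$ identifies them with probability at least $q^{n_k}/2$.

Let $k$ be the first index with $n_k=n$. By independence and a union bound over pairs, the map $f_k\circ\dots\circ f_{k+2m_n-1}$ of $A^{(n)}$ into itself is non-constant with probability at most
$$(\#A)^{2n}(1-q^n/2)^{m_n}\leq(\#A)^{2n}e^{-n^2/2}.$$
By the Borel--Cantelli lemma, almost surely these maps are constant for all large $n$. Two solutions of \eqref{eqrec} then agree at infinitely many indices, and hence, by \eqref{eqrec}, at all large ones. Fubini's theorem gives (iii) for almost every choice of $(h_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Fix $(h_k)$ as in Lemma \ref{lemh}. Let $H_k$ be an integer bounding both $\max A_k+\max h_{k+1}$ and the support of $\rho_k$. Choose a multiple $N_k$ of $R_k$ such that
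\begin{equation}\label{eqN}
N_k\geq2^k(H_k+1)\#A_k,
\end{equation}
and such that for each of the finitely many zeros $(\theta,x)$ of $T_k$,
$$N_k\theta\in\bz\ \text{ if $\theta$ is rational},\qquad N_k\theta-x\notin\bz\ \text{ if $\theta$ is irrational}.$$
This is possible, since a zero with irrational $\theta$ excludes at most one value of $N_k$. Set $M_0=1$ and
$$D_k=\{a+N_kh_k(a):a\in A_k\},\qquad C_k=(B_k+R_k\bz)\cap[0,N_k).$$
Then $D_k\oplus C_k=\bz_{N_k}$ and $\chi_{D_k}(\theta)=T_k(\theta,N_k\theta)$. By the choice of $N_k$, for real $\theta$,
\begin{equation}\label{eqzeros}
\chi_{D_k}(\theta)=0\quad\text{iff}\quad N_k\theta\in\bz\ \text{ and }\ \chi_{A_k}(\theta)=0.
\end{equation}
If $(R,A,L)$ is a Hadamard triple, then so is $(R^n,A^{(n)},\sum_{j<n}R^jL)$. Hence each $D_k$ belongs to a Hadamard triple $(N_k,D_k,L_k)$.

The points of $X$ are the sums
\begin{equation}\label{eqX}
h_1(a_1)+\sum_{k\geq1}\frac{u_k}{M_k},\qquad u_k=a_k+h_{k+1}(a_{k+1})\in[0,H_k],\quad a_k\in A_k.
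\end{equation}
So both convolutions in \eqref{eqmunu} converge and have compact support.

\medskip
(i) Write $z\in[0,1)$ as $\sum_kz_k/M_k$ with $0\leq z_k<N_k$. Under Lebesgue measure the $z_k$ are independent and uniform, and so are their residues modulo $R_k$. By \eqref{eqN} and Borel--Cantelli, for almost every $z$ we have $z_k>H_k$ for all large $k$, and the conclusion of Lemma \ref{lemh}(iii) holds. Fix such a $z$.

Suppose $z\equiv x+y\pmod1$, with $x$ as in \eqref{eqX} and $y=\sum_kb_k/M_k$, $b_k\in C_k$. Let $\epsilon_k$ be the integer part of $M_k\sum_{j>k}(u_j+b_j)/M_j$. The latter number is at most $1+\sum_{j>k}H_j/N_j<2$, so $\epsilon_k\in\{0,1\}$. Comparison of digits gives
$$u_k+b_k+\epsilon_k=z_k+N_k\epsilon_{k-1}.$$
The left side is at most $H_k+N_k$, so $z_k>H_k$ forces $\epsilon_{k-1}=0$. Thus $z_k=u_k+b_k$ for all large $k$, and $(a_k)$ satisfies \eqref{eqrec}.

It follows that two such representations of $z$ have the same digits $(a_k,b_k)$ for all large $k$. If $k$ were the last index at which they differ, multiplying their difference by $M_k$ would contradict $D_k\oplus C_k=\bz_{N_k}$. So $z$ has at most one sequence of digits. In particular, almost every coset of $\bz$ meets $Q$ in at most one point.

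For an integer $m\neq0$, choose $k$ with $M_{k-1}\mid m$ and $M_k\nmid m$. Then $(\chi_{D_k}\chi_{C_k})(m/M_k)=0$, so $\widehat\mu(m)\widehat\nu(m)=0$. Therefore $\mu*\nu$ projects to Lebesgue measure on $\br/\bz$. It has a density, supported in $Q$, whose integer translates add up to $1$. By the previous paragraph this density is the indicator function of $Q$, and almost every number has exactly one representation. Definition \ref{deftile} holds with the measure $\nu*\sum_{m\in\bz}\delta_m$.

\medskip
(ii) Once $a_1,\dots,a_k$ are fixed, the point \eqref{eqX} lies in an interval of length $(H_k+1)/M_k$. By \eqref{eqN}, these intervals have total length at most $2^{-k}$. So $X$ is a null set. By the proof of (i), the map from $(a_k)$ to $x$ is injective on a set of full product measure. The product measure has no atoms, so neither has $\mu$.

\medskip
(iii) The product $\widehat\mu(t)=\prod_k\chi_{D_k}(t/M_k)$ converges absolutely, so it vanishes only where a factor does. By \eqref{eqzeros}, every real zero has the form
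\begin{equation}\label{eqmuzero}
t=M_{k-1}m,\qquad m\in\bz\setminus N_k\bz,\qquad\chi_{A_k}(m/N_k)=0,
\end{equation}
and $t$ determines $k$. Let $\Lambda$ be orthogonal, with $0\in\Lambda$. Then $\Lambda\subset\bz$. Let $\Lambda_k\subset[0,M_k)$ be its set of residues modulo $M_k$. By \eqref{eqmuzero}, for each $\lambda\in\Lambda_{k-1}$ the set
$$\{l:0\leq l<N_k,\ \lambda+M_{k-1}l\in\Lambda_k\}$$
is an $A_k$-orthogonal subset of $\bz_{N_k}$.

Put $V_k=\min(1,2|\widehat\rho_k|^2)$. We claim that the transfer operator of every $A_k$-orthogonal set $L\subset\bz_{N_k}$ satisfies
\begin{equation}\label{eqtransfer}
\sum_{l\in L}\Big|\chi_{D_k}\Big(\frac{x+l}{N_k}\Big)\Big|^2\,V_k\Big(\frac{x+l}{N_k}\Big)\leq V_{k-1}(x)+16\,n_k^2c^{n_k},\qquad x\in\br.
\end{equation}
The points $\theta_l=(x+l)/N_k$ form a set that is both $A_k$-orthogonal and $D_k$-orthogonal. By \eqref{eqbessel}, the left side of \eqref{eqtransfer} is at most $1$. Also $\chi_{D_k}(\theta_l)=T_k(\theta_l,x)$, so Lemma \ref{lemh}(ii) bounds it by
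$$2|\widehat\rho_{k-1}(x)|^2\sum_{l\in L}|\chi_{A_k}(\theta_l)|^2+\frac{8n_k^2}{\#A_k}\sum_{l\in L}2|\widehat\rho_k(\theta_l)|^2.$$
By \eqref{eqbessel} and Lemma \ref{lempow}, this is at most $2|\widehat\rho_{k-1}(x)|^2+16n_k^2c^{n_k}$. The two bounds give \eqref{eqtransfer}.

Now set
$$S_k=\sum_{\lambda\in\Lambda_k}V_k\Big(\frac{1/2+\lambda}{M_k}\Big)\prod_{j=1}^k\Big|\chi_{D_j}\Big(\frac{1/2+\lambda}{M_j}\Big)\Big|^2.$$
Each term has period $M_k$ in $\lambda$. By \eqref{eqbessel} and induction, the products alone add up to at most $1$. Applying \eqref{eqtransfer} with $x=(1/2+\lambda)/M_{k-1}$, for $\lambda\in\Lambda_{k-1}$, we get
$$S_k\leq S_{k-1}+16\,n_k^2c^{n_k}.$$
Since $S_0=V_0(1/2)=0$, it follows from \eqref{eqsmall} that $S_k\leq\varepsilon$ for all $k$.

Let $\Lambda'\subset\Lambda$ be finite. For large $k$ its points are distinct modulo $M_k$. Also $V_k((1/2+\lambda)/M_k)=1$ for $\lambda\in\Lambda'$ and large $k$, because $H_k/M_k\to0$. Hence
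$$\sum_{\lambda\in\Lambda'}|\widehat\mu(1/2+\lambda)|^2\leq S_k\leq\varepsilon.$$
So $\sigma_\Lambda(1/2)\leq\varepsilon$. A spectrum can be translated to contain $0$, so Lemma \ref{lemjp} shows that $\mu$ has none.
\end{proof}

\begin{remark}
Non-spectral infinite convolutions of Hadamard triples were known, see \cite{DL17}. The standard example has scale $2$, with digits $\{0,1\}$ at the first step and $\{0,3\}$ afterwards. Its density takes two different positive values, and it does not tile. The point of Theorem \ref{thmain} is that spectrality can fail together with an exact tiling.
\end{remark}

\section{Self-similar measures that tile}\label{self}

The digit sets in Theorem \ref{thmain} change with the scale. We now show that a single integer scale and digit set cannot give such an example. The digits need not be distinct modulo the scale, and no Hadamard matrix is assumed. The dual digits will be extracted from the tiling.

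\begin{setting}
Let $R\geq2$ be an integer, and let $B\subset\bz$ be finite with $N=\#B\geq2$. After a translation, $\min B=0$. Let $\tau_b(x)=(x+b)/R$, and let $\mu_B$ be the Hutchinson measure with equal weights. Put $B_n=B+RB+\dots+R^{n-1}B$, and let $\mu_n=\delta_{B/R}*\dots*\delta_{B/R^n}$. Thus
$$\widehat\mu_B(t)=\widehat\mu_n(t)\,\widehat\mu_B(R^{-n}t).$$
\end{setting}

The first lemma compares densities on translated pieces of a measure, an idea used for frames in \cite{DL14b}.

\begin{lemma}\label{lemBn}
If $\mu_B$ tiles $\br$, then each $B_n$ has $N^n$ elements and tiles $\bz$.
\end{lemma}

\begin{proof}
Take $\nu$ and $\pi$ from Definition \ref{deftile}. For a word $w\in B^n$ write $\tau_w(x)=R^{-n}x+s_w$. Let $\mu^w=\mu_B\circ\tau_w^{-1}$, and let $f_w\leq N^n$ be its density with respect to $\mu_B$. Then $\mu^w*\nu$ has Lebesgue density $f_w\circ\pi$. These measures are translates of each other, so $f_w(\pi(z))=g_n(z-s_w)$ almost everywhere, for a single function $g_n$. Put $z=\tau_wx+y$. This gives
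$$f_w(\tau_wx)=g_n(R^{-n}x+y)\quad\text{for $\mu_B\times\nu$-almost every }(x,y).$$
So $\phi_n=f_w\circ\tau_w$ does not depend on $w\in B^n$. It is positive $\mu_B$-almost everywhere.

The chain rule for densities gives $\phi_{n+1}(x)=\phi_1(\tau_wx)\phi_n(x)$. Hence $\phi_1\circ\tau_w$ does not depend on $w\in B^n$ either. By Kolmogorov's zero--one law for the digits, $\phi_1$ is constant. On $[0,1/R)$ only the digit $0$ contributes, so $f_0=N$ there. As $\mu_B([0,1))>0$, we get $\phi_1=N$ and $\phi_n=N^n$.

Thus $g_n=N^n$ almost everywhere with respect to $g_n(z)\,dz$. That is, $N^{-n}g_n$ is the indicator function of a set $E$. Since $\sum_wN^{-n}g_n(z-s_w)=1$, the sets $E+s_w$, $w\in B^n$, partition $\br$ up to a null set. Restrict this partition to a typical coset of $R^{-n}\bz$.
\end{proof}

For a finite $A\subset\bz$, let $S(A)$ be the set of prime powers $s>1$ with $\chi_A(1/s)=0$.

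\begin{proposition}[Coven--Meyerowitz \cite{CM99}, Prajapati \cite{Pr26}]\label{prcm}
If $A$ tiles $\bz$, then:
\begin{enumerate}
\item[(T1)] $\#A=\prod_{p^a\in S(A)}p$;
\item[(T2)] $\chi_A$ vanishes at every reduced fraction whose denominator is a non-empty product of elements of $S(A)$ belonging to distinct primes.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement (T2) is the main theorem of the preprint \cite{Pr26}. For completeness we include a short argument, which goes through the slab reduction of \L aba and Londner \cite{LL22}.

Tilings of $\bz$ are periodic, so $A\oplus A'=\bz_M$ for some $A'$ and $M$. By \cite[Lemma 2.1]{CM99}, in any such factorization (T1) holds, and $S(A),S(A')$ partition the prime powers dividing $M$. We prove (T2) for both factors by induction on $M$. Write $\bz_M=\bz_{p^n}\times\bz_m$ with $n\geq1$ and $p\nmid m$. By symmetry, assume $p^n\in S(A)$.

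Identify sets with their indicator functions. For a character $\psi$ of $\bz_m$, put $f_\psi(x)=\sum_yf(x,y)\psi(y)$. The cyclotomic polynomial of order $p^n$ is irreducible over $\bq(e(1/m))$. So for each $\psi$, one of $A_\psi,A'_\psi$ has period $p^{n-1}$, and $A_\psi$ does when $\psi=1$.

Let $T\subset\bz_{p^n}$ be a set of representatives modulo $p^{n-1}$, and let $A^T=A\cap(T\times\bz_m)$. Let $f$ count the representations of points of $\bz_{M/p}$ as sums from $A^T$ and $A'$. If $A_\psi$ has period $p^{n-1}$, then $(f-1)_\psi=0$, because $A+A'$ covers $\bz_{M/p}$ exactly $p$ times. Otherwise $\psi\neq1$, and $(f-1)_\psi=f_\psi$ takes values in $p\bz[e(1/m)]$, by the periodicity of $A'_\psi$. Fourier inversion on $\bz_m$ gives $f\equiv1\pmod p$. As $f\geq0$ has mean $1$, we get $f=1$.

So $A^T\oplus A'=\bz_{M/p}$ and $S(A^T)=S(A)\setminus\{p^n\}$. By induction, $A'$ and every $A^T$ satisfy (T2). Since $A$ is a disjoint union of $p$ sets $A^T$, this gives (T2) for $A$ at denominators not divisible by $p^n$. Finally, let $p^nd$ be a product as in (T2), with $d>1$, and let $\psi$ have order $d$. Then $\sum_{x\in T}A_\psi(x)=0$ for every $T$. Hence $A_\psi$ has period $p^{n-1}$, which is the required vanishing.
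\end{proof}

\begin{lemma}\label{lemdual}
Suppose each $B_n$ has $N^n$ elements and tiles $\bz$. Then there are a set $L\subset\bq$ with $0\in L$ and $\#L=N$, and an integer $C\geq1$, with the following property. If two words $(l_k)_{k=0}^{n-1}$ and $(l_k')_{k=0}^{n-1}$ over $L$ first differ at $k_0$, then $\widehat\mu_n$ vanishes on
\begin{equation}\label{eqdelay}
\sum_{k<n}R^k(l_k-l_k')+R^{k_0+C}\bz.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_p$ be the $p$-adic valuation, and $r_p=v_p(R)$. From $\chi_{B_n}(t)=\prod_{j<n}\chi_B(R^jt)$ we get
$$S(B_n)=\{p^{a+jr_p}:p^a\in S(B),\ 0\leq j<n\}.$$
By (T1) for $B$ and $B_n$, this list has no repetitions. So every prime occurring in $S(B)$ divides $R$, and its exponents $a$ are distinct modulo $r_p$.

Let $a^*$ be the largest exponent occurring in $S(B)$. Choose $C$ larger than $a^*$ times the number of prime factors of $R$. Set
$$L=\Big\{\sum_{p^a\in S(B)}i_{p,a}\,\Big(\frac R{p^{r_p}}\Big)^{C}\frac R{p^a}\ :\ 0\leq i_{p,a}<p\Big\}.$$
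This is a modification of \L aba's spectrum \cite{La02}. Valuations show that the $N$ sums are distinct.

Let $t$ lie in \eqref{eqdelay}. Its denominator involves only primes dividing $R$. For such a prime $p$, let $t_p$ be the part of $\sum_kR^k(l_k-l_k')$ coming from the terms indexed by powers of $p$. Then $v_p(t-t_p)\geq(k_0+C)r_p$. The non-zero terms of $t_p$ have distinct valuations. So either there are none, or
$$v_p(t_p)=(k_p+1)r_p-a_p\quad\text{with }k_p<n,\ p^{a_p}\in S(B).$$
For at least one prime there is a non-zero term with $k=k_0$, and then $v_p(t_p)<(k_0+1)r_p$.

Choose $m$ with $k_0<m\leq\min(n,k_0+C)$ such that, whenever $t_p\neq0$, either $m>k_p$ or $m\leq k_p-a^*$. If $n\leq k_0+C$, take $m=n$. Otherwise there are $C$ candidates, and each prime excludes at most $a^*$ of them.

The $p$-part of the denominator of $R^{-m}t$ is that of $R^{-m}t_p$. It is $1$ if $t_p=0$ or $m\leq k_p-a^*$. If $m>k_p$, it is $p^{a_p+(m-1-k_p)r_p}\in S(B_m)$. For at least one prime it is not $1$. By (T2), $\widehat\mu_m(t)=\chi_{B_m}(R^{-m}t)=0$, and so $\widehat\mu_n(t)=0$.
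\end{proof}

In particular, the set $\Gamma(L)$ of finite sums $\sum_kR^kl_k$ is orthogonal in $L^2(\mu_B)$, as for the dual pairs of \cite{DJ12}. The term $R^{k_0+C}\bz$ leaves room to correct it to a basis. The final estimate below is of the type used in \cite{St00,DHL13}.

\begin{theorem}\label{thself}
Let $R\geq2$ be an integer and let $B\subset\bz$ be finite. If $\mu_B$ tiles $\br$, then $\mu_B$ is spectral.
\end{theorem}

\begin{proof}
Lemma \ref{lemBn} applies. Since $B_n$ has diameter $O(R^n)$, it gives $N\leq R$. If $N=R$, then $\mu_B$ is normalized Lebesgue measure on a compact tile of $\br$ \cite{LW96b}. By Proposition \ref{prcm} and \cite{La02}, every finite tile of $\bz$ is spectral. By \cite[Theorem 1.3]{DL14a}, so is every bounded tile of $\br$.

Assume $N<R$, and take $L$ and $C$ from Lemma \ref{lemdual}. The compact set $X(L)=\{\sum_{k\geq1}R^{-k}l_k:l_k\in L\}$ has Lebesgue measure zero, and the real zeros of $\widehat\mu_B$ form a discrete set. So the translations that move $X(L)$ off these zeros form a non-empty open set. It contains a number $JR^{-H}$, with integers $J$ and $H\geq1$. Choose $\delta>0$ such that $|\widehat\mu_B|^2\geq\delta$ within distance $\delta$ of $X(L)+JR^{-H}$. Put $K=H+C$.

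We define integers $0=m_0<m_1<\cdots$ and sets $\{0\}=\Lambda_0\subset\Lambda_1\subset\cdots$. For $m_j>m_{j-1}+K$, let $\Lambda_j$ consist of the numbers
\begin{equation}\label{eqLam}
\lambda=\lambda'+\sum_{m_{j-1}\leq k<m_j}R^kl_k+\epsilon JR^{m_j-H},\qquad\lambda'\in\Lambda_{j-1},\ l_k\in L.
\end{equation}
Here $\epsilon=1$ if $l_k\neq0$ for some $m_{j-1}\leq k<m_j-K$, and $\epsilon=0$ otherwise.

Suppose the digit words of two such numbers first differ at $k_0$. Their correction terms at a stage $i\leq j$ can differ only if $m_i-H>k_0+C$. By Lemma \ref{lemdual}, $\Lambda_j$ has $N^{m_j}$ elements and is orthogonal in $L^2(\mu_{m_j})$. It is therefore a spectrum for $\mu_{m_j}$:
\begin{equation}\label{eqone}
\sum_{\lambda\in\Lambda_j}|\widehat\mu_{m_j}(t+\lambda)|^2=1.
\end{equation}
Also $\Lambda=\bigcup_j\Lambda_j$ is orthogonal in $L^2(\mu_B)$. Write $\sigma_j$ for the spectral function of $\Lambda_j$ with respect to $\mu_B$.

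Fix $\Lambda_{j-1}$ and let $m_j\to\infty$. The following hold uniformly for $|t|\leq j$.
\begin{enumerate}
\item The terms of \eqref{eqone} with $\lambda\in\Lambda_{j-1}$ have a sum tending to $\sigma_{j-1}(t)$.
\item The other terms with $\epsilon=0$ have a sum tending to $0$. Indeed, their number is fixed. For them $\lambda=\lambda'+R^{m_j-K}\gamma$, where $\gamma$ comes from a non-zero word of length $K$, and
$$|\widehat\mu_{m_j}(t+\lambda)|\leq\big|\widehat\mu_K\big(R^{K-m_j}(t+\lambda')+\gamma\big)\big|\longrightarrow|\widehat\mu_K(\gamma)|=0.$$
\item For the terms with $\epsilon=1$, all the points $R^{-m_j}(t+\lambda)$ are eventually within $\delta$ of $X(L)+JR^{-H}$. Then $|\widehat\mu_B(t+\lambda)|^2\geq\delta\,|\widehat\mu_{m_j}(t+\lambda)|^2$.
\end{enumerate}
So we can choose $m_j$ such that
$$\sigma_j(t)\geq\sigma_{j-1}(t)+\delta\big(1-\sigma_{j-1}(t)-1/j\big),\qquad|t|\leq j.$$
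Letting $j\to\infty$ gives $\sigma_\Lambda\geq1$. By Lemma \ref{lemjp}, $\Lambda$ is a spectrum.
\end{proof}

\begin{thebibliography}{FMM06}

\bibitem[AL23]{AL23} L.-X. An and C.-K. Lai, Product-form Hadamard triples and its spectral self-similar measures, {\it Adv. Math.} 431 (2023).

\bibitem[BW16]{BW16} \"A. Baumeler and S. Wolf, The space of logically consistent classical processes without causal order, {\it New J. Phys.} 18 (2016), 013036.

\bibitem[CM99]{CM99} E. M. Coven and A. Meyerowitz, Tiling the integers with translates of one finite set, {\it J. Algebra} 212 (1999), 161--174.

\bibitem[DHL13]{DHL13} X.-R. Dai, X.-G. He and C.-K. Lai, Spectral property of Cantor measures with consecutive digits, {\it Adv. Math.} 242 (2013), 187--208.

\bibitem[DHL19]{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai, Hadamard triples generate self-affine spectral measures, {\it Trans. Amer. Math. Soc.} 371 (2019), 1439--1481.

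\bibitem[DJ12]{DJ12} D. E. Dutkay and P. E. T. Jorgensen, Fourier duality for fractal measures with affine scales, {\it Math. Comp.} 81 (2012), 2253--2273.

\bibitem[DL14a]{DL14a} D. E. Dutkay and C.-K. Lai, Some reductions of the spectral set conjecture to integers, {\it Math. Proc. Cambridge Philos. Soc.} 156 (2014), 123--135.

\bibitem[DL14b]{DL14b} D. E. Dutkay and C.-K. Lai, Uniformity of measures with Fourier frames, {\it Adv. Math.} 252 (2014), 684--707.

\bibitem[DL17]{DL17} D. E. Dutkay and C.-K. Lai, Spectral measures generated by arbitrary and random convolutions, {\it J. Math. Pures Appl.} 107 (2017), 183--204.

\bibitem[FMM06]{FMM06} B. Farkas, M. Matolcsi and P. M\'ora, On Fuglede's conjecture and the existence of universal spectra, {\it J. Fourier Anal. Appl.} 12 (2006), 483--494.

\bibitem[Fu74]{Fu74} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, {\it J. Funct. Anal.} 16 (1974), 101--121.

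\bibitem[GL14]{GL14} J.-P. Gabardo and C.-K. Lai, Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution, {\it J. Fourier Anal. Appl.} 20 (2014), 453--475.

\bibitem[JP98]{JP98} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, {\it J. Anal. Math.} 75 (1998), 185--228.

\bibitem[KM06]{KM06} M. N. Kolountzakis and M. Matolcsi, Tiles with no spectra, {\it Forum Math.} 18 (2006), 519--528.

\bibitem[\L a02]{La02} I. \L aba, The spectral set conjecture and multiplicative properties of roots of polynomials, {\it J. London Math. Soc.} 65 (2002), 661--671.

\bibitem[\L L22]{LL22} I. \L aba and I. Londner, Combinatorial and harmonic-analytic methods for integer tilings, {\it Forum Math. Pi} 10 (2022), e8.

\bibitem[\L W02]{LW02} I. \L aba and Y. Wang, On spectral Cantor measures, {\it J. Funct. Anal.} 193 (2002), 409--420.

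\bibitem[LW96a]{LW96a} J. C. Lagarias and Y. Wang, Tiling the line with translates of one tile, {\it Invent. Math.} 124 (1996), 341--365.

\bibitem[LW96b]{LW96b} J. C. Lagarias and Y. Wang, Self-affine tiles in $\br^n$, {\it Adv. Math.} 121 (1996), 21--49.

\bibitem[Me90]{Me90} N. D. Mermin, Quantum mysteries revisited, {\it Amer. J. Phys.} 58 (1990), 731--734.

\bibitem[Pr26]{Pr26} J. Prajapati, Coven--Meyerowitz T2 necessity through coprime stripe collapse, preprint, arXiv:2609.22280.

\bibitem[St00]{St00} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, {\it J. Anal. Math.} 81 (2000), 209--238.

\bibitem[Sz85]{Sz85} S. Szab\'o, A type of factorization of finite abelian groups, {\it Discrete Math.} 54 (1985), 121--124.

\bibitem[Tao04]{Tao04} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, {\it Math. Res. Lett.} 11 (2004), 251--258.

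\bibitem[Zh26]{Zh26} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two, preprint, arXiv:2607.15632.

\end{thebibliography}

\end{document}
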